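\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\GH}{\mathrm{GH}}
\newcommand{\db}{\bar\partial}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{\mathrm{res}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exem}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{Compact generalized complex manifolds of dimension four: Hodge numbers, degeneration and the $dd^{\J}$-lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

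\begin{abstract}
We show that Kodaira's degeneration theorem for compact complex surfaces does not extend to generalized complex geometry, and we determine what replaces it. On every compact generalized complex four-manifold, the generalized Fr\"olicher spectral sequence degenerates at $E_2$, and the $dd^{\J}$-lemma is equivalent to the nondegeneracy of one Hermitian form. When the type changes, we compute all the generalized Hodge numbers from the type change locus, which may be singular or non-reduced. These numbers are unbounded on $3\CP^2\#19\overline{\CP}{}^2$. The same manifold, which is neither complex nor symplectic, also carries a structure satisfying the $dd^{\J}$-lemma. In every dimension, we prove that the type change locus of a compact generically symplectic manifold satisfying the $dd^{\J}$-lemma has at most $1+b_1/2$ components. This applies to generalized K\"ahler manifolds.
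\end{abstract}

\end{frontmatter}

\section{Introduction}\label{section1}

Complex structures and symplectic structures are the two extreme cases of the generalized complex structures of Hitchin \cite{H} and Gualtieri \cite{G}. Any such structure has a Dolbeault cohomology, a Fr\"olicher spectral sequence and a version of the $\partial\db$-lemma, whose general theory is developed in \cite{AT,Bar,Cth,C,CS}. Explicit computations concern mainly left invariant structures \cite{ACK,BM,PMCM} and holomorphic Poisson structures \cite{St}. In dimension four, surgery produces many other examples, whose type changes along a curve \cite{CG,GoH,TY}. For these, the cohomology governing deformations is known when the curve is smooth and reduced \cite{CGs,Go}. To our knowledge, their Dolbeault cohomology has not been determined.

In dimension four the two extreme cases are completely understood. On a compact complex surface, the Fr\"olicher spectral sequence degenerates at $E_1$, the Hodge numbers are determined by the oriented topology, and the $\partial\db$-lemma holds exactly when $b_1$ is even. This goes back to Kodaira (see \cite[Chapter IV]{BHPV}). On a compact symplectic manifold, the spectral sequence also degenerates at $E_1$ and the Hodge numbers are the Betti numbers \cite{Br}, while the lemma is equivalent to the hard Lefschetz property \cite{Me,Cth}. This raises three questions for an arbitrary compact generalized complex four-manifold. Does the spectral sequence degenerate at $E_1$? Does the topology determine, or at least bound, the Hodge numbers? When does the lemma hold? This paper answers all three.

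We first fix the definitions, following \cite{G}. Let $M$ be a compact connected manifold of dimension $2n$, let $H$ be a closed real 3-form and put $d_H=d+H\wedge$. The bundle $(TM\oplus T^*M)\otimes\C$ acts on complex forms by
\[ (X+\xi)\cdot\varphi=i_X\varphi+\xi\wedge\varphi. \]
The Mukai pairing is $(\varphi,\psi)=[\varphi^t\wedge\psi]_{2n}$, where $\varphi^t=(-1)^{p(p-1)/2}\varphi$ for a $p$-form.

A generalized complex structure $\J$ on $(M,H)$ is given by a line bundle $K\subset\wedge^\bullet T^*M\otimes\C$ whose local generators $\rho$ have three properties: the annihilator $L$ of $\rho$ has rank $2n$, the form $(\rho,\bar\rho)$ vanishes nowhere, and $d_H\rho=v\cdot\rho$ for some section $v$ of $(TM\oplus T^*M)\otimes\C$. We orient $M$ by $i^n(\rho,\bar\rho)$. The type at a point is the lowest degree occurring in $\rho$. Its parity is constant on $M$.

The bundles $U^k=\wedge^{n-k}\bar L\cdot K$, for $-n\le k\le n$, decompose $\wedge^\bullet T^*M\otimes\C$, and $\overline{U^k}=U^{-k}$. We have $d_H=\partial+\db$ with $\partial:U^k\to U^{k+1}$ and $\db:U^k\to U^{k-1}$. The generalized Dolbeault and Bott--Chern cohomologies are
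\[ \GH^k=\frac{\ker\db\cap U^k}{\db U^{k+1}},\qquad
\GH^k_{BC}=\frac{\ker d_H\cap U^k}{\partial\db U^k}. \]
Let $\cH$ be the cohomology of $d_H$. The generalized Fr\"olicher spectral sequence, also called the canonical spectral sequence, has $E_1^k=\GH^k$ and differentials $d_r:E_r^k\to E_r^{k+2r-1}$, with $d_1$ induced by $\partial$. It converges to $\cH$ \cite{C,Bar}. One says that the $dd^{\J}$-lemma holds if the natural map $\bigoplus_k\GH^k_{BC}\to\cH$ is injective.

We call $\J$ generically symplectic if it has a point of type 0. Its type change locus $D$ is then the set of points of positive type. In dimension four, a structure either has constant type 0, 1 or 2, or it is generically symplectic with $D\neq\emptyset$. In the last case we call it type-changing, and $D$ is a compact complex curve with a structure sheaf $\cO_D$ (see Section \ref{section4}).

Our results are the following.
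\begin{enumerate}
\item In dimension four the spectral sequence degenerates at $E_2$. The $dd^{\J}$-lemma holds if and only if the Hermitian form $Q(\varphi,\psi)=\int_M(\varphi,\bar\psi)$ on $\GH^1$ is nondegenerate. The Bott--Chern numbers equal the Hodge numbers except in degree $0$, where we identify the difference (Theorem \ref{structure}).

\item For every type-changing structure in dimension four, the numbers $h^k=\dim\GH^k$ are
\begin{gather*}
h^{\pm2}=0,\qquad h^0=\chi(M)+2h^1,\\
h^{\pm1}=\dim H^0(D,\cO_D)-1+\dim\ker\big(H^1(M,\C)\to H^1(D,\cO_D)\big).
\end{gather*}
This decides when the spectral sequence degenerates at $E_1$ (Theorem \ref{numbers}). If $b_1(M)=0$ and $D$ is reduced, then degeneration at $E_1$ and the $dd^{\J}$-lemma are both equivalent to the connectedness of $D$ (Corollary \ref{b1}).

\item The first two questions have negative answers, even for the single manifold $3\CP^2\#19\overline{\CP}{}^2$. This manifold also carries a structure satisfying the $dd^{\J}$-lemma, although it has no complex or symplectic structure (Corollary \ref{examples}).

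\item In any dimension, if a generically symplectic structure satisfies the $dd^{\J}$-lemma, then $D$ has at most $1+\frac12b_1(M)$ components. This holds in particular when the structure belongs to a generalized K\"ahler pair (Theorem \ref{connected} and Corollary \ref{GK}).

\item Degeneration at $E_1$ can also fail in constant type 1. In dimension four, the Hodge numbers are not deformation invariants and the $dd^{\J}$-lemma does not pass to limits (Theorem \ref{solv}).
\end{enumerate}

\paragraph{Organization of the paper} Section \ref{section2} studies the two highest Dolbeault groups in any dimension. Section \ref{section3} deduces the general results in dimension four, and Section \ref{section4} treats type-changing structures. The bound on the number of components is proved in Section \ref{section5}. Section \ref{section6} deals with type 1, and Section \ref{section7} gathers the examples in a table.

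\paragraph{Notations} Manifolds $M$ are compact, connected and without boundary. Functions and forms are smooth and complex valued unless stated otherwise. We write $U^k$ both for the bundle and for its space of sections. The component of degree $p$ of a form $\varphi$ is $\varphi_p$, whereas a superscript, as in $\varphi^k$, indicates a component in $U^k$. We put $h^k_{BC}=\dim\GH^k_{BC}$ and $b_p=b_p(M)$. Finally, $\kappa=0$ if $[H]=0$ and $\kappa=1$ otherwise.

\section{Preliminaries}\label{section2}

Throughout this section the dimension $2n$ is arbitrary.

The Mukai pairing of $U^k$ with $U^l$ vanishes unless $k+l=0$, and in that case it is nondegenerate. Stokes' theorem gives
\begin{equation}\label{stokes}
\int_M(d_H\varphi,\psi)=-\int_M(\varphi,d_H\psi).
\end{equation}
Comparing components, we get the same identity for $\partial$ and for $\db$. The complexes defined by $d_H$ and by $\db$ are elliptic \cite{G,C}, and by \eqref{stokes} each is its own transpose up to sign. Their cohomologies are therefore finite dimensional, and the pairings
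\begin{equation}\label{serre}
\cH\times\cH\to\C,\qquad \GH^k\times\GH^{-k}\to\C
\end{equation}
are perfect. The second is the Serre duality of \cite{C}.

Note that $\GH^n$ is the space of $d_H$-closed sections of $K$. The next proposition adapts the classical proof that holomorphic 1-forms on a compact surface are closed.

\begin{pr}\label{top}
\begin{enumerate}
\item[$(i)$] A $d_H$-exact section of $U^n$ is zero.
\item[$(ii)$] Every $\db$-closed section of $U^{n-1}$ is $d_H$-closed. Hence
\[ \GH^{n-1}=(\ker d_H\cap U^{n-1})/d_HU^n. \]
\item[$(iii)$] We have $U^{-n}=\overline{\GH^n}\oplus\db U^{1-n}$ and $U^n=\GH^n\oplus\partial U^{n-1}$.
\end{enumerate}
\end{pr}

\begin{proof}
A nonzero section $\rho$ of $K$ satisfies $i^n\int_M(\rho,\bar\rho)>0$. If $\rho$ is $d_H$-exact, this integral vanishes by \eqref{stokes}, which proves $(i)$.

If $\varphi\in U^{n-1}$ and $\db\varphi=0$, then $d_H\varphi=\partial\varphi$ is an exact section of $U^n$. This proves $(ii)$.

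The same positivity shows that the map $\overline{\GH^n}\to\GH^{-n}=U^{-n}/\db U^{1-n}$ is injective. By \eqref{serre} it is bijective. This is the first equality in $(iii)$, and the second is its conjugate.
\end{proof}

By $(ii)$ and \eqref{stokes}, the formula
\[ Q(\varphi,\psi)=\int_M(\varphi,\bar\psi) \]
defines a sesquilinear form on $\GH^{n-1}$. It is Hermitian for even $n$ and skew-Hermitian for odd $n$.

\begin{pr}\label{necessary}
If the $dd^{\J}$-lemma holds, then $Q$ is nondegenerate.
\end{pr}

\begin{proof}
Let $\eta\in U^{1-n}$ be $\db$-closed. Then $\partial\eta=d_H\eta$ is an exact section of $U^{2-n}$, so $\partial\eta=\partial\db\zeta$ for some $\zeta\in U^{2-n}$. The form $\eta-\db\zeta$ is $d_H$-closed. Thus every class in $\GH^{1-n}$ contains the conjugate of a $d_H$-closed section of $U^{n-1}$, and \eqref{serre} gives the result.
\end{proof}

For the rest of this section, $\J$ is generically symplectic. We use the following theorem of Bailey \cite{B}. Near any point there are coordinates $(x,z)\in\R^{2k}\times\C^m$, with $m$ the type at that point, in which $K$ is generated by $e^b\wedge\rho$, where
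\begin{equation}\label{model}
\rho=e^{i\omega_0}\wedge e^{i_\sigma}(dz_1\wedge\dots\wedge dz_m).
\end{equation}
Here $b$ is a real 2-form, $\omega_0$ is the standard symplectic form of $\R^{2k}$ and $\sigma$ is a holomorphic Poisson tensor on an open subset of $\C^m$.

In these coordinates $\rho_0=f(z)$ is holomorphic and $D=\{f=0\}$. The interior of $D$ is therefore closed. Since $M$ is connected and $D\neq M$, this interior is empty. Moreover $D$ is locally connected, so it has finitely many components. The functions $\rho_0$ generate a sheaf of ideals $\cI$ in the sheaf of smooth functions, and $\varphi\mapsto\varphi_0$ identifies the sections of $K$ with those of $\cI$.

On $M\setminus D$ the bundle $K$ has a unique section with degree zero part $1$. It has the form $e^\Omega$, where $\Omega$ is a 2-form and $\omega=\operatorname{Im}\Omega$ is nondegenerate. Over this set, $U^{n-1}$ consists of the forms $\alpha\wedge e^\Omega$ with $\alpha$ a 1-form. The section $d_He^\Omega$ of $U^{n-1}$ has no component of degree one, so it vanishes. Hence $d\Omega=-H$, and $\omega$ is symplectic.

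We call a smooth 1-form $\alpha$ on an open subset of $M$ \emph{admissible} if $\alpha\wedge e^\Omega$ extends smoothly across $D$. Let $\cZ$ be the sheaf of closed admissible 1-forms, and let $\cP$ be the sheaf of functions with admissible differential.

\begin{pr}\label{oneforms}
The map $\varphi\mapsto\varphi_1$ induces an isomorphism
\[ \GH^{n-1}\cong\cZ(M)/d\,\cI(M), \]
under which
\begin{equation}\label{Q}
Q(\alpha,\beta)=\frac{(-2i)^{n-1}}{(n-1)!}\int_{M\setminus D}\alpha\wedge\bar\beta\wedge\omega^{n-1}.
\end{equation}
If $D\neq\emptyset$, then $\GH^n=0$.
\end{pr}

\begin{proof}
A section $\varphi$ of $U^{n-1}$ equals $\varphi_1\wedge e^\Omega$ on the dense set $M\setminus D$. So $\varphi\mapsto\varphi_1$ is a bijection from $U^{n-1}$ onto the admissible forms. On $M\setminus D$ we have
\[ d_H(\alpha\wedge e^\Omega)=d\alpha\wedge e^\Omega,\qquad d_H(ge^\Omega)=dg\wedge e^\Omega. \]
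With Proposition \ref{top}$(ii)$, this gives the isomorphism. Formula \eqref{Q} follows from $(\alpha\wedge e^\Omega)^t=\alpha\wedge e^{-\Omega}$. Finally, a closed section of $K$ corresponds to a constant function lying in $\cI(M)$, and this constant is zero if $D\ne\emptyset$.
\end{proof}

\begin{pr}\label{local}
Let $p\in D$ and use the coordinates \eqref{model} centred at $p$.
\begin{enumerate}
\item[$(i)$] For each germ $g\in\cP_p$ there is a holomorphic germ $h(z)$ with $g=h$ on $D$.
\item[$(ii)$] If $n=2$, then $\cP_p$ consists of the germs $h+fu$ with $h$ holomorphic and $u$ smooth.
\end{enumerate}
\end{pr}

\begin{proof}
The factor $e^b$ affects neither $\cI$ nor admissibility, so we omit it. The sections of $U^{n-1}$ are the forms $(X+\xi)\cdot\rho$. The admissible forms are therefore the forms
\[ i_X\rho_2+f\xi. \]
By \eqref{model}, $\rho_2$ is the sum of $if\omega_0$ and a holomorphic 2-form in $z$. Hence the coefficients of $dx_j$ and $d\bar z_j$ in an admissible form are multiples of $f$.

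Let $g\in\cP_p$. Then $g|_D$ does not depend on $x$. On the slice $x=0$, the $(0,1)$-part of $dg$ is $f\beta$ for a smooth $(0,1)$-form $\beta$. Since $f$ is holomorphic and not identically zero, $\beta$ is closed for the ordinary Dolbeault operator. The Dolbeault lemma gives $\beta=(du)^{0,1}$ near $p$, and $h=g-fu$ is holomorphic on the slice. This proves $(i)$.

If $n=2$, then $k=0$ and $\rho=f+dz_1\wedge dz_2$. The argument above gives $g=h+fu$. Conversely, the admissible forms are now exactly those whose $(0,1)$-part is a multiple of $f$, and $d(h+fu)$ is such a form.
\end{proof}

\section{Cohomologies of compact generalized complex manifolds of dimension four}\label{section3}

In this section $n=2$ and the type is arbitrary. Write $\cH=\cH_0\oplus\cH_1$, where the classes in $\cH_0$ are represented in $U^2\oplus U^0\oplus U^{-2}$ and those in $\cH_1$ are represented in $U^1\oplus U^{-1}$.

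The dimensions of these spaces are topological. Indeed, filter the complex of $d_H$ by the degree of forms. After passing to de Rham cohomology, the only remaining differentials are the products with $[H]$, from $H^0$ to $H^3$ and from $H^1$ to $H^4$. Both have rank $\kappa$. The odd and even parts of $\cH$ thus have dimensions
\begin{equation}\label{betti}
2b_1-2\kappa\quad\text{and}\quad b_2+2-2\kappa.
\end{equation}
The space $\cH_1$ is the odd part if the type is even, and the even part if the type is odd.

Proposition \ref{top}$(ii)$ gives a map $\GH^1\to\cH_1$. Let $F$ be its image, and put
\[ \delta=\dim\ker(\GH^1\to\cH_1),\qquad \varepsilon=\dim(F\cap\bar F). \]

\begin{theo}\label{structure}
Let $(M,H,\J)$ be a compact generalized complex manifold of dimension four.
\begin{enumerate}
\item[$(i)$] The generalized Fr\"olicher spectral sequence degenerates at $E_2$. The differentials $d_1:\GH^{-1}\to\GH^0$ and $d_1:\GH^0\to\GH^1$ have rank $\delta$, and all the others vanish. In particular,
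\begin{equation}\label{dims}
\dim\cH_1=2(h^1-\delta),\qquad \dim\cH_0=2h^2+h^0-2\delta.
\end{equation}
\item[$(ii)$] The radical of $Q$ has dimension $\delta+\varepsilon$.
\item[$(iii)$] We have $h_{BC}^{\pm2}=h^2$, $h_{BC}^{\pm1}=h^1$ and $h^0_{BC}=h^0+\varepsilon$.
\item[$(iv)$] The $dd^{\J}$-lemma holds if and only if $Q$ is nondegenerate.
\end{enumerate}
\end{theo}

\begin{proof}
$(i)$ The value of a differential with target $E_r^2$ is represented by an exact section of $U^2$, so it vanishes by Proposition \ref{top}$(i)$. By Proposition \ref{top}$(iii)$, each class in $\GH^{-2}$ has a $d_H$-closed representative. So the differentials with source $E_r^{-2}$ vanish too. Since $d_r$ has degree $2r-1$, only the two maps in the statement remain.

By \eqref{stokes} and \eqref{serre}, these two maps are transposes of each other up to sign, so they have the same rank. We have $E^1_\infty=F$, which has dimension $h^1-\delta$. The common rank is therefore $\delta$. Formula \eqref{dims} follows, because $h^{-k}=h^k$.

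$(ii)$ The subspace $F\subset\cH_1$ is isotropic, because $U^1$ is. By \eqref{dims} it has half the dimension of $\cH_1$, so $F^\perp=F$ and $\bar F^\perp=\bar F$. A class in $\GH^1$ lies in the radical of $Q$ exactly when its image is orthogonal to $\bar F$. The radical is thus the preimage of $F\cap\bar F$.

$(iii)$ By conjugation it suffices to treat $k\ge0$. We have $\partial\db U^2=\db\partial U^2=0$, so $\GH^2_{BC}=\GH^2$. Proposition \ref{top}$(iii)$ gives
\begin{equation}\label{exact}
\db U^2=\partial\db U^1,\qquad \partial U^{-2}=\partial\db U^{-1}.
\end{equation}
Together with Proposition \ref{top}$(ii)$, this shows that $\GH^1_{BC}=\GH^1$.

It remains to find the image $V$ and the kernel $N$ of the map $\GH^0_{BC}\to\cH_0$. Let $\xi=\xi^2+\xi^0+\xi^{-2}$ be $d_H$-closed. By Proposition \ref{top}$(iii)$ we can write
\[ \xi^2=\rho+\partial\zeta^1,\qquad \xi^{-2}=\bar\rho'+\db\zeta^{-1},\qquad\rho,\rho'\in\GH^2. \]
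Then $\xi-\rho-\bar\rho'-d_H(\zeta^1+\zeta^{-1})$ is a closed section of $U^0$. Hence
\begin{equation}\label{split}
\cH_0=\GH^2\oplus V\oplus\overline{\GH^2}.
\end{equation}
The sum is direct: if $\rho+\xi^0+\bar\rho'$ is exact, pairing it with $\bar\rho$ and with $\rho'$ gives $\rho=\rho'=0$. By \eqref{dims}, $\dim V=h^0-2\delta$.

To compute $N$, put
\[ W=\frac{\ker\partial\cap U^1}{\partial U^0}\oplus\GH^{-1}. \]
The first summand is the conjugate of the second, so $\dim W=2h^1$. Consider the sequence
\begin{equation}\label{sequence}
0\longrightarrow F\cap\bar F\longrightarrow\cH_1\xrightarrow{\ \nu\ }W\xrightarrow{\ \mu\ }N\longrightarrow0,
\end{equation}
where
\[ \nu[\eta^1+\eta^{-1}]=([\eta^1],[\eta^{-1}]),\qquad \mu([\eta^1],[\eta^{-1}])=[d_H(\eta^1+\eta^{-1})]. \]
The map $\nu$ is well defined by \eqref{exact}. The map $\mu$ is well defined because $d_H$ sends both $\partial U^0$ and $\db U^0$ into $\partial\db U^0$. We check that \eqref{sequence} is exact.
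\begin{itemize}
\item The form $d_H(\eta^1+\eta^{-1})$ lies in $U^0$ if and only if $\partial\eta^1=0$ and $\db\eta^{-1}=0$. So $\mu$ is onto.
\item Clearly $\mu\nu=0$. If $d_H(\eta^1+\eta^{-1})=\partial\db\zeta$ with $\zeta\in U^0$, then $\eta^1+\eta^{-1}-\db\zeta$ is closed, and $\nu$ sends its class to $([\eta^1],[\eta^{-1}])$.
\item If $\eta$ is closed and $\eta^{-1}=\db\zeta$ with $\zeta\in U^0$, then $\eta-d_H\zeta\in U^1$. So the second component of $\nu$ has kernel $F$. Likewise the first has kernel $\bar F$.
\end{itemize}
It follows that
\begin{equation}\label{N}
\dim N=2h^1-\big(2(h^1-\delta)-\varepsilon\big)=2\delta+\varepsilon,
\end{equation}
and therefore $h^0_{BC}=\dim V+\dim N=h^0+\varepsilon$.

$(iv)$ One implication is Proposition \ref{necessary}. If $Q$ is nondegenerate, then $\delta=\varepsilon=0$ by $(ii)$. The map $\GH_{BC}^1\oplus\GH_{BC}^{-1}\to\cH_1$ is then injective, by the definition of $\delta$ and $\varepsilon$. The sum of the other three Bott--Chern groups injects into $\cH_0$ by \eqref{split} and \eqref{N}.
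\end{proof}

\begin{remark}
For a symplectic structure, \eqref{Q} shows that $Q$ is the Lefschetz form on $H^1(M,\C)$. For a complex structure with $H=0$, we have $\GH^1=H^{1,0}\oplus H^{2,1}$. Both summands are isotropic, and the pairing between them has rank $h^{1,0}$. The radical then has dimension $h^{0,1}-h^{1,0}$, which is $0$ for even $b_1$ and $1$ for odd $b_1$. So $(iv)$ contains both classical criteria.
\end{remark}

\section{Type-changing structures in dimension four}\label{section4}

Let $\J$ be a type-changing structure on a four-manifold. We have $\cI\subset\cP$, and we define
\[ \cO_D=\cP/\cI. \]
This sheaf is supported on $D$. Suppose that a holomorphic germ equals $fu$ with $u$ smooth. Then $u$ is holomorphic off $D$, hence everywhere. By Proposition \ref{local}$(ii)$, the sheaf $\cO_D$ is therefore locally isomorphic to $\cO_{\C^2}/(f)$. Thus $(D,\cO_D)$ is a compact complex curve, possibly singular and non-reduced.

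This is the complex analytic structure on $D$ found by Bailey and Gualtieri \cite{BG}. When $D$ is smooth and reduced, $\J$ is called stable and the components of $D$ are elliptic curves \cite{CG,CGs}. The inclusion of the constants in $\cO_D$ induces a map
\[ \res:H^1(M,\C)\longrightarrow H^1(D,\cO_D). \]

\begin{theo}\label{numbers}
Let $(M,H,\J)$ be a compact type-changing generalized complex manifold of dimension four, and put $c=\dim H^0(D,\cO_D)$. There is an exact sequence
\begin{equation}\label{main}
0\longrightarrow H^0(D,\cO_D)/\C\longrightarrow\GH^1\longrightarrow H^1(M,\C)\xrightarrow{\ \res\ }H^1(D,\cO_D).
\end{equation}
The generalized Hodge numbers are
\[ h^{\pm2}=0,\qquad h^{\pm1}=c-1+b_1-\rk(\res),\qquad h^0=\chi(M)+2h^1, \]
and we have
\[ \delta=c-1+\kappa-\rk(\res). \]
So the spectral sequence degenerates at $E_1$ if and only if $\rk(\res)=c-1+\kappa$.
\end{theo}

\begin{proof}
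The sheaf $\cI$ is a module over the smooth functions, so it has no higher cohomology. Hence
\[ \cP(M)/\cI(M)=H^0(D,\cO_D),\qquad H^1(M,\cP)=H^1(D,\cO_D). \]
By the Poincar\'e lemma, the sequence of sheaves $0\to\C\to\cP\xrightarrow{d}\cZ\to0$ is exact. Its cohomology sequence reads
\[ 0\longrightarrow\cP(M)/\C\xrightarrow{\ d\ }\cZ(M)\longrightarrow H^1(M,\C)\xrightarrow{\ \res\ }H^1(D,\cO_D). \]
Divide the first two terms by the image of $\cI(M)$. By Proposition \ref{oneforms}, the result is \eqref{main}, and this gives $h^1$. The same proposition gives $h^2=0$.

The type is even, so \eqref{betti} and \eqref{dims} yield
\[ h^1-\delta=b_1-\kappa,\qquad h^0-2h^1=\dim\cH_0-\dim\cH_1=\chi(M). \]
The formulas for $\delta$ and $h^0$ follow.
\end{proof}

If $D$ is reduced, then $c$ is its number of connected components. If $\J$ is stable, let $D_1,\dots,D_r$ be these components and let $\theta_j$ be a nonzero holomorphic 1-form on $D_j$. Then $\rk(\res)$ is the rank of the period map $a\mapsto\big(\int_{D_j}a\wedge\theta_j\big)_{j}$.

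\begin{co}\label{b1}
Let $\J$ be type-changing on a compact four-manifold with $b_1=0$. Then
\[ h^{\pm1}=\delta=c-1,\qquad h^0=b_2+2c,\qquad\varepsilon=0, \]
and the following conditions are equivalent:
\begin{enumerate}
\item[$(i)$] the generalized Fr\"olicher spectral sequence degenerates at $E_1$;
\item[$(ii)$] the $dd^{\J}$-lemma holds;
\item[$(iii)$] $H^0(D,\cO_D)=\C$.
\end{enumerate}
When $D$ is reduced, and in particular when $\J$ is stable, they hold if and only if $D$ is connected.
\end{co}

\begin{proof}
We have $b_3=0$, so $\kappa=0$ and $\cH_1=0$. Hence $\varepsilon=0$. Now apply Theorems \ref{structure} and \ref{numbers}.
\end{proof}

For $c>1$, this gives structures with $h^k_{BC}=h^k$ for all $k$ which do not satisfy the $dd^{\J}$-lemma.

We now apply the corollary to two known constructions. Let $X$ be obtained from a compact symplectic four-manifold by a logarithmic transformation of multiplicity zero along a symplectic torus with trivial normal bundle.
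\begin{itemize}
\item Cavalcanti and Gualtieri \cite{CG} proved that $X$ carries a stable structure whose type change locus is a single torus. Starting from a fibre of an elliptic K3 surface, they obtained $X=3\CP^2\#19\overline{\CP}{}^2$, which has neither a complex nor a symplectic structure.
\item Goto and Hayano \cite{GoH} proved that $X$ also carries structures whose type change locus has an arbitrarily large number of components.
\end{itemize}
Since $c$ is at least the number of components of $D$, Corollary \ref{b1} gives the following.

\begin{co}\label{examples}
The manifold $3\CP^2\#19\overline{\CP}{}^2$ carries a generalized complex structure satisfying the $dd^{\J}$-lemma. It also carries generalized complex structures for which $h^{\pm1}$, $h^0$ and the rank of $d_1$ are arbitrarily large.
\end{co}

In the next two examples $D$ has two components. We denote by $g$ a real function equal to $1$ near one component and to $0$ near the other.

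\begin{exem}\label{hopf}
Take the Hopf surface $(\C^2\setminus\{0\})/(z\sim2z)$ with $H=0$ and $\sigma=z_1z_2\,\partial_{z_1}\wedge\partial_{z_2}$. Here $c=2$ and $b_1=\rk(\res)=1$, so $h^1=1$ and $\delta=0$. The space $\GH^1$ is spanned by $dg$, and $Q(dg,dg)=0$ by \eqref{Q}. Hence $\varepsilon=1$.
\end{exem}

\begin{exem}\label{ruled}
Take $E\times\CP^1$, where $E$ is an elliptic curve, with coordinates $(z,w)$, $H=0$ and $\sigma=w\,\partial_w\wedge\partial_z$. Here $c=2$, $b_1=2$ and $\rk(\res)=1$, and $\GH^1$ has basis $dg,dz$. The form $\Omega$ is a nonzero constant multiple of $w^{-1}dw\wedge dz$. So $Q(dg,dz)\neq0$, while $Q(dg,dg)=0$. The form $Q$ is nondegenerate and the $dd^{\J}$-lemma holds.
\end{exem}

\section{The type change locus and generalized K\"ahler structures in any dimension}\label{section5}

Part of Corollary \ref{b1} holds in all dimensions. For a holomorphic Poisson structure, $D$ is an anticanonical divisor. The next theorem may thus be compared with the connectedness theorems of Koll\'ar and Shokurov in projective geometry \cite{Ko}. The type change loci of generalized K\"ahler four-manifolds were studied, in bihermitian terms, in \cite{AGG}.

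\begin{theo}\label{connected}
Let $(M,H,\J)$ be a compact generically symplectic generalized complex manifold of dimension $2n$ which satisfies the $dd^{\J}$-lemma. Then the number $r$ of components of its type change locus satisfies
\[ 2(r-1)\le b_1(M). \]
\end{theo}

\begin{proof}
We may assume $r\geq2$. Let $D_1,\dots,D_r$ be the components. Choose real functions $g_j$ equal to $1$ near $D_j$ and to $0$ near $D\setminus D_j$. The closed form $dg_j\wedge\omega^{n-1}$ has compact support in $M\setminus D$, so we can define
\[ P_j:H^1(M,\C)\to\C,\qquad P_j(a)=\int_Ma\wedge dg_j\wedge\omega^{n-1}. \]
Two choices of $g_j$ differ by a function with compact support in $M\setminus D$. By Stokes' theorem they give the same $P_j$. Let $S\subset H^1(M,\C)$ be the space of classes of closed admissible forms.

\emph{Step 1: $P_1,\dots,P_{r-1}$ are linearly independent on $S$.} Let $g=\sum_{j<r}\lambda_jg_j$, where the $\lambda_j$ are not all zero. The form $dg$ vanishes near $D$, so it is admissible. It does not lie in $d\,\cI(M)$, since $g$ is not constant on $D$. By Propositions \ref{necessary} and \ref{oneforms}, there is $\alpha\in\cZ(M)$ with $Q(\alpha,dg)\ne0$. By \eqref{Q}, this means that $\sum_{j<r}\bar\lambda_jP_j([\alpha])\neq0$.

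\emph{Step 2: every $P_j$ vanishes on $S\cap\bar S$.} Let $\alpha,\beta\in\cZ(M)$ satisfy $\alpha-\bar\beta=du$. Near a point of $D$, choose primitives of $\alpha$ and $\beta$. By Proposition \ref{local}$(i)$, they agree on $D$ with holomorphic functions $h(z)$ and $h'(z)$. Up to additive constants, we then have on $D$
\[ \operatorname{Re}u=\operatorname{Re}(h-h'),\qquad \operatorname{Im}u=\operatorname{Im}(h+h'). \]
By the maximum principle, a holomorphic function on an analytic set is constant near any point where its real or imaginary part has a local maximum. So the subset of the compact set $D_j$ where $\operatorname{Re}u|_{D_j}$ attains its maximum is open and closed. The same holds for $\operatorname{Im}u$. Hence $u$ is constant on each $D_j$. Applying the maximum principle again, we find that $h-h'$ and $h+h'$ are locally constant on $D$, and so is $h$.

Thus $\alpha$ has, at each point of $D$, a unique germ of primitive vanishing on $D$. These germs form a section over $D$ of the sheaf of primitives of $\alpha$. As $D$ is closed, this section extends to a neighbourhood of $D$. The class $[\alpha]$ therefore has a representative vanishing on a neighbourhood of $D$. Choosing $g_j$ with support in that neighbourhood, we get $P_j([\alpha])=0$.

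The two steps give
\[ r-1\le\dim S-\dim(S\cap\bar S)=\tfrac12\big(\dim(S+\bar S)-\dim(S\cap\bar S)\big)\le\tfrac12b_1.\qedhere \]
\end{proof}

A generalized K\"ahler structure is a pair $(\J_1,\J_2)$ of commuting generalized complex structures whose product defines a definite metric on $TM\oplus T^*M$. Gualtieri proved that on a compact manifold both structures satisfy the $dd^{\J}$-lemma, for any twisting form $H$ \cite{GHodge}. We deduce the following.

\begin{co}\label{GK}
Let $(M,H,\J_1,\J_2)$ be a compact generalized K\"ahler manifold with $\J_1$ generically symplectic. Then the type change locus of $\J_1$ has at most $1+\frac12b_1(M)$ components. If $b_1(M)\le1$, it is connected or empty.
\end{co}

Equality holds in Theorem \ref{connected} for $r=1$ by Corollary \ref{examples}, and for $r=2$ by Example \ref{ruled}. We do not know whether it can hold for $r\ge3$.

\section{Structures of type 1 in dimension four}\label{section6}

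Let $\J$ have type 1 on a four-manifold. By the generalized Darboux theorem \cite{G}, $K$ has local $d_H$-closed generators $\rho=e^\Omega\wedge dz$, and the functions $z$ define a transversely holomorphic foliation. Let $\cA^p$ be the space of $p$-forms on $M$ which are locally divisible by $dz$. These spaces form a subcomplex $\cA$ of the de Rham complex.

\begin{pr}\label{typeone}
We have $\GH^2\cong H^1(\cA)$, and there is an exact sequence
\[ 0\longrightarrow H^2(\cA)\longrightarrow\GH^1\longrightarrow\C \]
whose last map is $\varphi\mapsto\varphi_0$.
\end{pr}

\begin{proof}
Taking the component of degree one identifies $U^2$ with $\cA^1$. A section of $U^1$ is locally
\[ \varphi=(X+\xi)\cdot\rho=dz(X)\,e^\Omega+(i_X\Omega+\xi)\wedge\rho. \]
If $\varphi_0=0$, then $\varphi=e^\Omega\wedge\varphi_2$, where $\varphi_2$ is an arbitrary element of $\cA^2$. In that case $d_H\varphi=d\varphi_2$, for reasons of degree. Under these identifications, $d_H:U^2\to U^1$ becomes $d:\cA^1\to\cA^2$. Finally, $\varphi_0$ is constant whenever $d_H\varphi=0$. The result follows from Proposition \ref{top}$(ii)$.
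\end{proof}

Choose a matrix in $\mathrm{SL}(2,\Z)$ with eigenvalues $e^{\pm\ell}$, where $\ell>0$. Let $x,y$ be linear coordinates on $\R^2$ which diagonalize it, and put $T^2=\R^2/\Z^2$. Let $M$ be the quotient of $T^2\times\R^2$ by the transformations
\[ (x,y,t,s)\mapsto(e^\ell x,e^{-\ell}y,t+\ell,s),\qquad (x,y,t,s)\mapsto(x,y,t,s+1). \]
For $\tau>0$, put $z=t+i\tau s$ and $\omega=dx\wedge dy$. The closed form $e^{i\omega}\wedge dz$ defines a structure $\J_\tau$ of type 1 on $M$, with $H=0$.

The manifold $M$ is a solvmanifold with Lie algebra $A_{3,4}\oplus A_1$, and $\J_\tau$ is left invariant. Boucetta and Mansouri \cite{BM} found that the invariant Dolbeault groups of this structure have dimensions $1,2,2,2,1$. For special values of $\tau$ there are further classes. The mechanism is the one known from Nakamura's threefolds \cite{Na}, which Angella and Kasuya \cite{AK} used to show that the $\partial\db$-lemma is not a closed condition in complex dimension three.

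\begin{theo}\label{solv}
If $\tau\notin2\pi\Z$, then $\J_\tau$ satisfies the $dd^{\J}$-lemma and $(h^2,h^1,h^0)=(1,2,2)$. If $\tau\in2\pi\Z$, then $(h^2,h^1,h^0)=(1,4,6)$, $\delta=2$ and $\varepsilon=0$. In the second case the spectral sequence does not degenerate at $E_1$.
\end{theo}

\begin{proof}
The function $z$ fibres $M$ over the elliptic curve $E=\C/(\ell\Z+i\tau\Z)$. If $f\,dz$ is closed, then $f$ is a holomorphic function on $E$. So $h^2=1$.

Write an element of $\cA^2$, lifted to $T^2\times\C$, as $(a\,dx+b\,dy+v\,d\bar z)\wedge dz$. It is closed if and only if
\[ \partial_xb=\partial_ya,\qquad \partial_{\bar z}a=\partial_xv,\qquad \partial_{\bar z}b=\partial_yv. \]
In that case the averages $p(z)$ and $q(z)$ of $a$ and $b$ over $T^2$ are entire functions. They have period $i\tau$ and satisfy
\[ p(z+\ell)=e^{-\ell}p(z),\qquad q(z+\ell)=e^{\ell}q(z). \]
Expand them in the functions $e^{2\pi kz/\tau}$, $k\in\Z$. If $\tau\notin2\pi\Z$, we get $p=q=0$. If $\tau\in2\pi\Z$, we get $p\in\C e^{-z}$ and $q\in\C e^z$, and these values are realized by the forms
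\[ \varphi=e^{-z}dx\wedge dz=d(e^{-z}dx),\qquad \varphi'=e^zdy\wedge dz=-d(e^zdy). \]
The primitives shown here are then well defined on $M$.

The averages $p$ and $q$ vanish on $d\cA^1$. Conversely, suppose that $p=q=0$. On each fibre, $a\,dx+b\,dy$ has a unique primitive of mean zero, and these primitives define a smooth function $f$ on $M$. After subtracting $d(f\,dz)$, we may assume that $a=b=0$. Then $v$ is a function on $E$, and modulo $d\cA^1$ it can be made constant.

By Proposition \ref{typeone}, the space $\GH^1$ is therefore spanned by
\[ \psi=e^{i\omega},\qquad\psi'=e^{i\omega}\wedge dz\wedge d\bar z, \]
together with $\varphi$ and $\varphi'$ when $\tau\in2\pi\Z$. We have
\[ Q(\psi,\psi)=0,\qquad Q(\psi,\psi')=-2i\int_M\omega\wedge d\bar z\wedge dz\neq0. \]
So $\psi$ and $\psi'$ span a plane on which $Q$ is nondegenerate. If $\tau\notin2\pi\Z$, this gives $h^1=2$, and the $dd^{\J}$-lemma holds by Theorem \ref{structure}.

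If $\tau\in2\pi\Z$, the classes of $\varphi$ and $\varphi'$ in $\GH^1$ are independent, as their averages $(p,q)$ show. They vanish in $\cH$, so they span the radical of $Q$. Hence $h^1=4$, $\delta=2$ and $\varepsilon=0$.

In both cases $\chi(M)=0$, and \eqref{dims} gives $h^0=2h^1-2h^2$.
\end{proof}

\section{Table}\label{section7}

Table \ref{table} lists the invariants of the examples above. The spectral sequence degenerates at $E_1$ exactly when $\delta=0$. The Bott--Chern numbers can be read off from Theorem \ref{structure}$(iii)$.

\begin{table}[h]
\centering
\renewcommand*{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Structure & $h^{\pm2}$ & $h^{\pm1}$ & $h^0$ & $\delta$ & $\varepsilon$ & $dd^{\J}$-lemma\\
\hline
Stable on $3\CP^2\#19\overline{\CP}{}^2$, with $r$ tori & $0$ & $r-1$ & $22+2r$ & $r-1$ & $0$ & iff $r=1$\\
\hline
Hopf surface, Example \ref{hopf} & $0$ & $1$ & $2$ & $0$ & $1$ & No\\
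\hline
$E\times\CP^1$, Example \ref{ruled} & $0$ & $2$ & $4$ & $0$ & $0$ & Yes\\
\hline
$\J_\tau$ with $\tau\notin2\pi\Z$ & $1$ & $2$ & $2$ & $0$ & $0$ & Yes\\
\hline
$\J_\tau$ with $\tau\in2\pi\Z$ & $1$ & $4$ & $6$ & $2$ & $0$ & No\\
\hline
\end{tabular}
\caption{Invariants of some compact generalized complex four-manifolds.}\label{table}
\end{table}

\end{document}
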